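\documentclass[12pt]{article}

\usepackage{amssymb,amsthm,amsmath}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\vol}{\mathrm{vol}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\title{An elementary proof of the Chevet type inequality\\
for unconditional log-concave matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the Chevet type inequality of
Adamczak, Lata{\l}a, Litvak, Pajor and Tomczak-Jaegermann for isotropic
log-concave unconditional random matrices. The earlier proofs rest on
Talagrand's majorizing measure theorem for exponential processes. We replace
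it by an explicit coupling, obtained by cutting the index set and the unit cube
in the same proportions, one coordinate at a time. No Sudakov minoration,
concentration inequality or Gaussian comparison is needed. The same argument
gives Lata{\l}a's comparison of expected norms of unconditional log-concave and
exponential vectors.
\end{abstract}

\section{Introduction}
\label{intro}

Let $K\subset\R^N$ and $L\subset\R^n$ be origin symmetric convex bodies. For an
$n\times N$ matrix $\Gamma$ write
$\|\Gamma:K\to L\|=\sup_{x\in K}\|\Gamma x\|_L$, and let $R(K)$ and
$R(L^\circ)$ be the Euclidean circumradii of $K$ and of the polar of $L$. When
the entries of $\Gamma$ and the variables $g_i$ are independent standard
Gaussians, Chevet's inequality \cite{Ch} reads
\[
 \E\|\Gamma:K\to L\|\le C\Big(R(K)\,\E\Big\|\sum_{i=1}^n g_ie_i\Big\|_L
 +R(L^\circ)\,\E\Big\|\sum_{i=1}^N g_ie_i\Big\|_{K^\circ}\Big).
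\]
Adamczak, Lata{\l}a, Litvak, Pajor and Tomczak-Jaegermann
\cite[Theorem~3.1]{ALLPT} extended this bound to all isotropic log-concave
unconditional matrices, with symmetric exponential variables in place of the
$g_i$'s. The purpose of this note is to prove their result, stated below as
Theorem~\ref{Chevet}, by elementary means.

The argument in \cite{ALLPT} passes to a matrix with independent exponential
entries by a comparison theorem of Lata{\l}a \cite{La}, and then estimates the
$\gamma_2$ and $\gamma_1$ functionals of $K\otimes L^\circ$. Both steps depend
on Talagrand's theorem \cite{Ta} that, for independent symmetric exponential
variables $E_i$,
\begin{equation}\label{tal}
 \gamma_2(T,\ell_2)+\gamma_1(T,\ell_\infty)\le C\,\E\sup_{t\in T}\sum_i t_iE_i .
\end{equation}
The two-sided version due to Lata{\l}a and Strzelecka \cite{LS} follows the same
route. The difficulty lies in (\ref{tal}), whose usual proof combines a Sudakov
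minoration for exponential variables, two level concentration and a partitioning
scheme. For the $\gamma_2$ term there is now a short argument, found by Zadik
\cite{Za} for Gaussian processes and extended by Pathak and Zhivotovskiy
\cite{PZ}. We know of no such argument for the $\gamma_1$ term. In particular,
the recent papers \cite{HWW,BMM} on canonical processes take the exponential
case as an input.

The new ingredient here is Lemma~\ref{partition}, which takes the place of the
bound on $\gamma_1$. It is based on the following observation. An event of
probability $p\le1/2$, placed in the upper tail of an exponential variable, has
covariance of order $p\ln(1/p)$ with that variable, and this is also the order
of the entropy of the event. We locate a random point $\tau\in T$ by questions
of the form ``is $\tau_i>\theta$?'', and let the $i$-th exponential variable
supply the answers about the $i$-th coordinate. The entropy of the answers is
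then paid for by $\E\sum_i\tau_iE_i$.

The other ideas are borrowed. The estimate of the Laplace transform in
Lemma~\ref{BN} is due to Bobkov and Nazarov \cite{BN}. We control Euclidean
distances by a discrete form of the area identity of \cite{Za}, with
non-Gaussian noise as in \cite{PZ}. Chaining with entropy in place of a union
bound appears in \cite{AAV}. Couplings with a prescribed law of the index go back
to Fernique and were revived by Liu \cite{Liu}, and recursive cutting of boxes is
familiar from the matching theorem of Ajtai, Koml\'os and Tusn\'ady \cite{AKT}.
Whatever we need from these sources is proved below. The only quoted results
are two textbook properties of log-concave functions.

Section~\ref{notat} fixes the notation and proves the Bobkov--Nazarov estimate.
In Section~\ref{chevetineq} we deduce the Chevet type inequality from a
comparison theorem for Lipschitz images of a finite set. The coupling is
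constructed in Section~\ref{entropy}, and the comparison theorem is proved in
Section~\ref{dirproof}.

\section{Notation and Preliminaries}
\label{notat}

We write $\la\cdot,\cdot\ra$, $\|\cdot\|_p$ and $e_1,\dots,e_d$ for the inner
product, the $\ell_p$-norm and the standard basis of $\R^d$. We put
$|\cdot|=\|\cdot\|_2$, and $\diam_\infty$ is the diameter in $\|\cdot\|_\infty$.
The norm with unit ball $K$ is $\|\cdot\|_K$, so that
$\|z\|_{K^\circ}=\sup_{x\in K}\la z,x\ra$. With $B_2^d$ the Euclidean unit ball,
\[
 R(K)=\|\Id:K\to B_2^N\|,\qquad R(L^\circ)=\|\Id:B_2^n\to L\|.
\]
Matrices of size $n\times N$ are treated as vectors in $\R^{nN}$. For
$x\in\R^N$ and $y\in\R^n$ let $x\otimes y=(y_ix_j)_{i,j}$. Then
$\|x\otimes y\|_p=\|x\|_p\|y\|_p$ and
\[
 \|\Gamma:K\to L\|=\sup\{\la\Gamma,x\otimes y\ra : x\in K,\ y\in L^\circ\}.
\]

A random vector is \emph{isotropic} if it has mean zero and identity
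covariance, \emph{log-concave} if it has a log-concave density, and
\emph{unconditional} if its law is invariant under sign changes of the
coordinates. We use the facts that marginals of a log-concave function are
log-concave (Pr\'ekopa \cite{Pr}) and that a log-concave probability density is
bounded.

Throughout, $E_1,E_2,\dots$ are independent symmetric exponential variables of
variance one. It is convenient to work with $Y=\sqrt2\,(E_1,\dots,E_d)$, whose
density is $2^{-d}\exp(-\|y\|_1)$. For a finite set $T\subset\R^d$ put
\[
 w(T)=\E\max_{t\in T}\la Y,t\ra .
\]
Since $\E|\sqrt2E_1+s|=|s|+e^{-|s|}\le1+s^2/2$, we have
\begin{equation}\label{shift}
 \E\big(\|Y+v\|_1-\|Y\|_1\big)\le |v|^2/2\qquad\text{for all }v\in\R^d .
\end{equation}

The entropy of a finite partition $\A$ with respect to a probability measure
$\mu$ is $-\sum_{A\in\A}\mu(A)\ln\mu(A)$. If a cell $A$ is split in proportions
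$p$ and $1-p$, the entropy increases by $\mu(A)h(p)$, where
\[
 h(p)=-p\ln p-(1-p)\ln(1-p).
\]

Our assumptions on the matrix will enter only through the next lemma, which
comes from \cite{BN}.

\begin{lemma}\label{BN}
Let $X$ be an isotropic log-concave unconditional random vector in $\R^D$. Then
$\E\exp(\la X,a\ra/5)\le\exp(|a|^2)$ whenever $\|a\|_\infty\le1$.
\end{lemma}

\noindent{\bf Proof.}
The vector $(|X_i|)_{i\le D}$ has a log-concave density. Hence the function
$S(u)=\PP(|X_i|\ge u_i\text{ for all }i)$ is log-concave on $[0,\infty)^D$, and
$S(0)=1$. Each $|X_i|$ has a nonincreasing density and $\PP(|X_i|<2)\ge3/4$, so
$\PP(|X_i|<s)\ge s/3$ for $0\le s\le2$. The pairs $(X_i,X_j)$, $i\ne j$, have
bounded densities. Thus, for fixed $u$ and $\eps\to0^+$, log-concavity and
Bonferroni's inequality give
\[
 S(u)\le S(\eps u)^{1/\eps}
 \le\Big(1-\frac\eps3\sum_iu_i+O(\eps^2)\Big)^{1/\eps}
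 \longrightarrow\exp\Big(-\frac13\sum_iu_i\Big).
\]
Integrating, we get $\E\prod_iX_i^{2m_i}\le\prod_i9^{m_i}(2m_i)!$ for all
integers $m_i\ge0$. By unconditionality and the power series of $\cosh$,
\[
 \E e^{\la X,a\ra/5}=\E\prod_i\cosh(a_iX_i/5)
 \le\prod_i\big(1-9a_i^2/25\big)^{-1}\le e^{|a|^2},
\]
because $(1-s)^{-1}\le e^{2s}$ for $0\le s\le1/2$.
\qed

\section{Chevet type inequality}
\label{chevetineq}

\begin{theorem}[\cite{ALLPT}]\label{Chevet}
There is an absolute constant $C$ such that, for every isotropic log-concave
unconditional random $n\times N$ matrix $\Gamma$ and all origin symmetric convex
bodies $K\subset\R^N$ and $L\subset\R^n$,
\[
 \E\|\Gamma:K\to L\|\le C\Big(R(K)\,\E\Big\|\sum_{i=1}^nE_ie_i\Big\|_L
 +R(L^\circ)\,\E\Big\|\sum_{i=1}^NE_ie_i\Big\|_{K^\circ}\Big).
\]
\end{theorem}

We obtain it from the following comparison.

\begin{theorem}\label{comp}
Let $X$ be a centered random vector in $\R^D$ such that
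\begin{equation}\label{laplace}
 \E e^{\la X,a\ra}\le e^{|a|^2}\qquad\text{whenever }\|a\|_\infty\le1 .
\end{equation}
Let $T\subset\R^d$ be finite and nonempty, and let $F:T\to\R^D$ satisfy
$\|F(s)-F(t)\|_p\le\|s-t\|_p$ for all $s,t\in T$ and $p\in\{2,\infty\}$. Then
\[
 \E\max_{t\in T}\la X,F(t)\ra\le528\,w(T).
\]
\end{theorem}

\noindent{\bf Remarks. 1.}
Apart from the value of the constant, Theorem~\ref{comp} also follows from
(\ref{tal}) and generic chaining. What is new is its proof.
\\
{\bf 2.} Take $F=\Id$ and let $T$ run over finite subsets of the dual unit ball
of a norm $\|\cdot\|$. With Lemma~\ref{BN} this gives Lata{\l}a's inequality
\cite{La}, namely $\E\|X\|\le C\,\E\|(E_1,\dots,E_d)\|$ for every isotropic
log-concave unconditional vector $X$ in $\R^d$.

\medskip

\noindent{\bf Proof of Theorem~\ref{Chevet}.}
Both sides are homogeneous of degree one in $K$ and in $L^\circ$, so we may
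assume that $R(K)=R(L^\circ)=1$. For $(x,y),(x',y')\in K\times L^\circ$ and
$p\in\{2,\infty\}$ we then have
\[
 \|x\otimes y-x'\otimes y'\|_p\le\|x-x'\|_p\|y\|_p+\|x'\|_p\|y-y'\|_p
 \le2\|(x,y)-(x',y')\|_p .
\]
By Lemma~\ref{BN}, Theorem~\ref{comp} applies to $X=\Gamma/5$, to
$F(x,y)=\frac12\,x\otimes y$ and to any finite
$T\subset K\times L^\circ\subset\R^{N+n}$. It gives
\begin{align*}
 \E\max_{(x,y)\in T}\la\Gamma,x\otimes y\ra&\le5280\,w(T)\\
 &\le5280\sqrt2\,\Big(\E\Big\|\sum_{i=1}^NE_ie_i\Big\|_{K^\circ}
 +\E\Big\|\sum_{i=1}^nE_ie_i\Big\|_L\Big).
\end{align*}
It remains to let $T$ increase to a countable dense subset of $K\times L^\circ$.
\qed

\section{Entropy of partitions}
\label{entropy}

Let $\psi$ be the quantile function of a coordinate of $Y$, that is,
\[
 \psi(u)=\ln(2u)\quad\text{for }0<u\le\tfrac12,\qquad
 \psi(u)=-\ln(2(1-u))\quad\text{for }\tfrac12\le u<1 .
\]
The first lemma compares entropy with covariance for a single exponential
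variable, of which a fraction $\delta$ has already been used up.

\begin{lemma}\label{onedim}
Let $U$ be uniform on an interval $J\subset[0,1]$ of length $1-\delta>0$. Let
$\xi=\mathbf 1_{\{U>c\}}$ for some $c$, and put $p=\E\xi$ and
$\kappa=\Cov(\psi(U),\xi)$. Then
\[
 p(1-p)(1-\delta)\le\kappa\qquad\text{and}\qquad h(p)\le17\kappa+2\delta .
\]
\end{lemma}

\noindent{\bf Proof.}
Since $\psi(u)-2u$ is nondecreasing,
$\kappa\ge2\,\Cov(U,\xi)=p(1-p)(1-\delta)$.

The second inequality is trivial if $p\in\{0,1\}$ or $\delta>1/2$. Replacing
$(U,\xi)$ by $(1-U,1-\xi)$ preserves $\kappa$, $\delta$ and $h(p)$. So assume
that $0<p\le1/2$ and $\delta\le1/2$. Then $p\le4\kappa$ and
$\E\psi(U)\le2\int_{1/2}^1\psi=1$. On the event $\{\xi=1\}$ we have
$U\ge(1-p)(1-\delta)\ge\max\{1/4,\,1-p-\delta\}$. Moreover,
$\psi(u)\ge-\ln(4(1-u))$ for $u\ge1/4$. Therefore
\[
 \kappa\ge-p\ln\big(4(p+\delta)\big)-p\ge p\ln(1/p)-\delta-3p ,
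\]
where we used $p\ln(1+\delta/p)\le\delta$. Consequently
$h(p)\le p\ln(1/p)+p\le\kappa+\delta+4p\le17\kappa+\delta$.
\qed

\begin{lemma}\label{partition}
Let $\mu$ be a probability measure with finite support $T\subset\R^d$. Let
$r_0>\diam_\infty T$ and $r_k=(3/4)^kr_0$. There are partitions
$\A_0=\{T\},\A_1,\A_2,\dots$ of $T$, each refining the previous one, such that
$\diam_\infty A\le r_k$ for all $A\in\A_k$ and
\[
 \sum_{k\ge0}r_k(H_{k+1}-H_k)\le116\,w(T),
\]
where $H_k$ is the entropy of $\A_k$ with respect to $\mu$.
\end{lemma}

\noindent{\bf Proof.}
\emph{The cuts.} We partition $T$ and $[0,1]^d$ simultaneously. At all times each
cell $A\subset T$ is paired with a box $Q\subset[0,1]^d$ such that
$\vol(Q)=\mu(A)$. We start from the pair $(T,[0,1]^d)$ and proceed in rounds
$k=0,1,\dots$, each consisting of steps $i=1,\dots,d$.

At step $(k,i)$ every current pair $(A,Q)$ is cut as follows. By induction, the
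$i$-th coordinates of the points of $A$ lie in an interval
$[\alpha,\alpha+r_k]$. Let $m$ be the $\mu$-average of $t_i$ over $A$. Choose
$\theta\in\{\alpha+r_k/4,\ \alpha+3r_k/4\}$ with $|\theta-m|\ge r_k/4$, and put
\[
 A^+=\{t\in A:t_i>\theta\},\qquad A^-=A\setminus A^+,\qquad p=\mu(A^+)/\mu(A).
\]
Cut the $i$-th side $J$ of $Q$ into an upper part of relative length $p$ and a
lower part of relative length $1-p$. Pair the resulting boxes $Q^+$ and $Q^-$
with $A^+$ and $A^-$, respectively. If $p\in\{0,1\}$, the pair is left unchanged.

In each of $A^\pm$ the $i$-th coordinates lie in an interval of length
$r_{k+1}$, so the induction continues. If $0<p<1$, then both $m$ and $\theta$ lie
between the averages $m^-$ and $m^+$ of $t_i$ over $A^-$ and $A^+$. Hence
\begin{equation}\label{gap}
 m^+-m^-\ge r_k/4 .
\end{equation}
Let $\A_k$ be the partition of $T$ at the beginning of round $k$. Its cells have
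the required diameters. In particular, after finitely many rounds all cells are
singletons and nothing changes any more.

\smallskip

\emph{The coupling.} Let $U$ be uniform on $[0,1]^d$ and realize $Y$ as
$(\psi(U_i))_{i\le d}$. Let $\tau$ be the point of $T$ whose final box contains
$U$. Then $\tau$ has law $\mu$, and for every pair $(A,Q)$ in the construction
the events $\{\tau\in A\}$ and $\{U\in Q\}$ agree almost surely. For the pair
with $U\in Q$ just before step $(k,i)$, put $\xi=\mathbf 1_{\{U\in Q^+\}}$ and
\[
 p_{k,i}=p,\qquad\delta_{k,i}=1-\mathrm{length}(J),\qquad
 \kappa_{k,i}=\Cov\big(\psi(U_i),\xi\mid U\in Q\big).
\]
Given $U\in Q$, the variable $U_i$ is uniform on $J$, so Lemma~\ref{onedim}
applies to these three quantities. Let $\kappa_k=\sum_i\E\kappa_{k,i}$.

The conditional expectations of $Y$ and of $\tau$, given the current box, are
martingales indexed by the steps. The first starts at $0$ and the second ends at
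$\tau$. Thus $\E\la Y,\tau\ra$ is the sum over all steps of the expected inner
products of their increments. At step $(k,i)$ only the $i$-th coordinate of the
first martingale moves, since the other sides of the box stay the same. The
$i$-th coordinate of the second moves by $(m^+-m^-)(\xi-p)$. Given $U\in Q$, the
step therefore contributes $(m^+-m^-)\kappa_{k,i}$. (If $p\in\{0,1\}$, it
contributes nothing and $\kappa_{k,i}=0$.) Since $\kappa_{k,i}\ge0$, inequality
(\ref{gap}) yields
\begin{equation}\label{gain}
 \sum_{k\ge0}r_k\kappa_k\le4\,\E\la Y,\tau\ra\le4\,w(T).
\end{equation}

\smallskip

\emph{The entropy.} During round $k$ the $i$-th side is cut only at step
$(k,i)$, and its length is multiplied on average by $p^2+(1-p)^2=1-2p(1-p)$. By
the first inequality of Lemma~\ref{onedim},
$\E\delta_{k+1,i}-\E\delta_{k,i}\le2\,\E\kappa_{k,i}$. As $\delta_{0,i}=0$, we
get $\sum_i\E\delta_{k,i}\le2\sum_{j<k}\kappa_j$. The second inequality of that
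lemma now gives
\[
 H_{k+1}-H_k=\sum_{i=1}^d\E h(p_{k,i})\le17\kappa_k+4\sum_{j<k}\kappa_j .
\]
Multiply by $r_k$ and sum over $k$. Since $\sum_{k>j}r_k=3r_j$, the result is at
most $29\sum_kr_k\kappa_k$, and (\ref{gain}) finishes the proof.
\qed

\section{A direct proof of Theorem~\ref{comp}}
\label{dirproof}

All ties below are broken by a fixed ordering of $T$. Let $\tau=\tau(X)$ be the
point of $T$ maximizing $\la X,F(t)\ra$, and let $\mu$ be its law. Removing the
points of measure zero does not increase $w(T)$, so we may assume that $T$ is the
support of $\mu$. Fix $r_0>\diam_\infty T$ and take $r_k$, $\A_k$ and $H_k$ from
Lemma~\ref{partition}. Write $A_k(t)$ for the cell of $\A_k$ containing $t$.

\smallskip

\emph{The chain.} Let $Y^{(1)},Y^{(2)},\dots$ be independent copies of $Y$,
independent of $X$. Fix a point $\pi_0\in T$. For $k\ge1$ let
\[
 Z_k=\tau+r_kY^{(k)},
\]
and let $\pi_k$ be the point of $A_k(\tau)$ nearest to $Z_k$ in the Euclidean
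norm. Then $\pi_k=\tau$ for all large $k$. Put $b_k=\E|\tau-\pi_k|^2$. We claim
that
\begin{equation}\label{area}
 \sum_{k\ge1}b_k/r_k\le8\,w(T).
\end{equation}
Following \cite{Za}, take $Y$ independent of $\tau$ and consider
\[
 \varphi_k=\E\max_{t\in A_k(\tau)}
 \Big(\la Y,t-\tau\ra-\frac{|t-\tau|^2}{2r_k}\Big).
\]
Clearly $\varphi_0\le w(T)$, and the choice $t=\tau$ shows that $\varphi_k\ge0$.
For $k\ge1$ and $Y=Y^{(k)}$ the maximum is attained at $\pi_k$. This point also
belongs to $A_{k-1}(\tau)$, so
\[
 \varphi_{k-1}-\varphi_k\ge\Big(\frac1{2r_k}-\frac1{2r_{k-1}}\Big)b_k
 =\frac{b_k}{8r_k}.
\]
Summing over $k$ proves (\ref{area}).

\smallskip

\emph{One link.} Next we show that for every $k\ge0$,
\begin{equation}\label{link}
 \E\la X,F(\pi_{k+1})-F(\pi_k)\ra\le\frac{2(b_k+b_{k+1})}{r_k}
 +r_k\sum_{j=0}^k\Big(H_{j+1}-H_j+\frac{b_j}{r_j^2}\Big).
\end{equation}
The idea is to compare our chain with one that is independent of $X$. In that
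chain the cell is drawn according to $\mu$, and each $Z_j$ is centered at
$\pi_{j-1}$ instead of $\tau$.

For $A\in\A_{k+1}$, $z=(z_1,\dots,z_{k+1})\in(\R^d)^{k+1}$ and $1\le j\le k+1$,
let $\pi_j(A,z)$ be the point nearest to $z_j$ in the cell of $\A_j$ containing
$A$. Let $\pi_0(A,z)=\pi_0$. Thus $\pi_j=\pi_j(A^*,Z)$, where $A^*=A_{k+1}(\tau)$
and $Z=(Z_1,\dots,Z_{k+1})$. Put
\[
 a(A,z)=\frac{F(\pi_{k+1}(A,z))-F(\pi_k(A,z))}{r_k},\qquad
 \Phi(A,z)=\la X,a(A,z)\ra-|a(A,z)|^2 .
\]
The points $\pi_k(A,z)$ and $\pi_{k+1}(A,z)$ lie in the same cell of $\A_k$, so
$\|a(A,z)\|_\infty\le1$. By (\ref{laplace}), $\E e^{\Phi(A,z)}\le1$ for every
fixed $A$ and $z$.

Let $f_j$ be the density of $r_jY$, and define
\[
 p_t(z)=\prod_{j=1}^{k+1}f_j(z_j-t),\qquad
 q_A(z)=\prod_{j=1}^{k+1}f_j\big(z_j-\pi_{j-1}(A,z)\big).
\]
The conditional density of $Z$ given $X$ is $p_\tau$. Each $q_A$ is a
probability density too, as one sees by integrating in $z_{k+1},\dots,z_1$ in
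this order. Hence
\[
 \E\Big(e^{\Phi(A^*,Z)}\,\frac{\mu(A^*)\,q_{A^*}(Z)}{p_\tau(Z)}\Big)
 =\sum_{A\in\A_{k+1}}\mu(A)\int
 \E\big(\mathbf 1_{\{\tau\in A\}}e^{\Phi(A,z)}\big)\,q_A(z)\,dz\le1 .
\]
By Jensen's inequality, the logarithm of the variable on the left has nonpositive
mean. That is,
\begin{align*}
 \E\Phi(A^*,Z)&\le H_{k+1}+\sum_{j=1}^{k+1}
 \E\Big(\Big\|Y^{(j)}+\frac{\tau-\pi_{j-1}}{r_j}\Big\|_1-\|Y^{(j)}\|_1\Big)\\
 &\le H_{k+1}+\sum_{j=1}^{k+1}\frac{b_{j-1}}{2r_j^2}.
\end{align*}
The last step uses (\ref{shift}) and the independence of $Y^{(j)}$ from
$(\tau,\pi_{j-1})$. Now (\ref{link}) follows, because $H_0=0$,
$2r_j^2\ge r_{j-1}^2$ and
\[
 r_k^2\,\E|a(A^*,Z)|^2\le\E|\pi_{k+1}-\pi_k|^2\le2(b_k+b_{k+1}).
\]

\smallskip

\emph{Summation.} Add the inequalities (\ref{link}) over $k\ge0$. Using
$\E\la X,F(\pi_0)\ra=0$ and $\sum_{k\ge j}r_k=4r_j$, and then
Lemma~\ref{partition} and (\ref{area}), we obtain
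\[
 \E\la X,F(\tau)\ra\le4\sum_{j\ge0}r_j(H_{j+1}-H_j)+8\sum_{j\ge0}\frac{b_j}{r_j}
 \le(464+64)\,w(T)+\frac{8b_0}{r_0}.
\]
The number $b_0$ does not depend on $r_0$. Letting $r_0\to\infty$ completes the
proof.
\qed

\bigskip

\noindent{\bf Concluding remark.}
The proof shows that Theorem~\ref{Chevet} holds for every centered random matrix
such that $\Gamma/5$ satisfies (\ref{laplace}). Isotropy and log-concavity alone
do not suffice, by \cite[Theorem~5.1]{ALLPT}.

\end{document}
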